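\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\sli}{(E_\Phi^q)_t}
\newcommand{\hsli}{(HE_\Phi^q)_t}
\DeclareMathOperator*{\einf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Sharp Real-Variable Characterizations of Orlicz-Slice Hardy Spaces
and of Hardy Spaces Associated with Ball Quasi-Banach Function Spaces}
\author{Claude}
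\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine all ball quasi-Banach function spaces $X$ whose Hardy
space has the classical maximal function characterization, and all those whose Hardy space has
the characterization by bounded atoms. The two classes coincide. They consist of the spaces in which
doubling the cubes in $\max_j\lambda_j\chi_{Q_j}$ changes the quasi-norm by at most a fixed factor.
No convexity and no Hardy--Littlewood maximal inequality, on $X$ or on its associate space, is needed.
We then find the exact range of all three parameters in the atomic characterization of the
Orlicz-slice Hardy space $\hsli(\rn)$, allowing $q=\infty$ and Orlicz functions without an upper type.
We also decide when this space has a square function characterization, and we describe its dual by an
$L^\infty$-Campanato condition. This answers the endpoint questions of Zhang, Yang, Yuan and Wang on
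atoms and on duality.
\end{abstract}

{\small\noindent{\it Mathematics Subject Classification.} Primary 42B30; Secondary 42B25, 42B35, 46E30.

\noindent{\it Key words and phrases.} Hardy space, ball quasi-Banach function space, Orlicz-slice space,
atom, maximal function, doubling condition.}

\section{Introduction}

Two theorems lie at the base of the real-variable theory of $H^p(\rn)$: the equivalence of the radial
and the grand maximal functions \cite{fs}, and the atomic decomposition (see \cite{st}).
Both have been extended to many spaces other than $L^p(\rn)$. Zhang, Yang, Yuan and Wang \cite{zyyw}
did so for the Orlicz-slice spaces $\sli(\rn)$, where $q<\infty$ and $\Phi$ has a positive lower type
$p_\Phi^-$ and a finite upper type $p_\Phi^+$. Their atomic characterization \cite[Theorem 3.11]{zyyw}
uses $L^r$-atoms and $\ell^s$-sums of coefficients, with
\begin{equation}\label{old}
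r>\max\{1,q,p_\Phi^+\}\qquad\text{and}\qquad s<\min\{1,q,p_\Phi^-\}.
\end{equation}
They asked what happens at the endpoints \cite[Remark 3.14(ii)]{zyyw}, and posed a related question
on duality \cite[Remark 5.8(ii)]{zyyw}.

Their proofs rest on the theory of Sawano, Ho, Yang and Yang \cite{shyy} for a general ball quasi-Banach
function space $X$. There the maximal function characterizations are obtained when a powered
Hardy--Littlewood maximal operator is bounded on $X$. The atomic characterization requires a
Fefferman--Stein vector-valued inequality on $X$ and a maximal inequality on the associate space of a power
of $X$. These have remained the standard hypotheses; see, for example, \cite{cwyz,ro}, and see \cite{adr} for
analytic Hardy spaces on the disc. They are now well understood. For a ball Banach function space, Sawano, Izuki and Noi
\cite{sin} proved that the vector-valued inequality is equivalent to the boundedness of the maximal operator on both $X$ and $X'$.
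Lerner \cite{le} proved that boundedness on $X$ implies boundedness on $X'$ when $X$ has finite concavity.

On the other hand, these hypotheses are not necessary. Str\"omberg and Torchinsky \cite{sto} developed
weighted Hardy spaces for doubling weights, which need not belong to $A_\infty$.
In this article we find the condition on $X$ that is both necessary and sufficient:
\begin{equation}\label{D}
\Big\|\max_j\lambda_j\chi_{2Q_j}\Big\|_X\le C\Big\|\max_j\lambda_j\chi_{Q_j}\Big\|_X
\end{equation}
for all finite families of cubes $Q_j$ and numbers $\lambda_j\ge0$. To our knowledge, no such criterion was known, and
the general atomic theorem is new even under the stronger assumption of a scalar maximal inequality on $X$.

More precisely, in Section \ref{s2} we express \eqref{D} as the boundedness of an operator
$\cp_b$, which uses infima over cubes in place of averages. We also verify \eqref{D} for Orlicz-slice spaces.

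Section \ref{s3} contains the main results. Theorem \ref{main} states that \eqref{D}, the maximal function
characterization and the atomic characterization are equivalent, and Theorem \ref{quant}
gives admissible parameters. Theorem \ref{slice} replaces \eqref{old} by necessary and
sufficient conditions. Theorem \ref{lp} identifies the Orlicz-slice Hardy spaces that have a square
function characterization.

The proofs are in Section \ref{s4}. Sufficiency of \eqref{D} comes from two pointwise estimates by $\cp_b$
(Lemmas \ref{lmax} and \ref{lsum}). The second treats a whole sum of atoms at once, and this is what removes the
vector-valued inequality. Necessity comes from a triangular system of atoms and test functions, with signs chosen
one at a time. Several ingredients are borrowed. The gradient and truncation arguments in Lemma \ref{lmax}
go back to \cite{fs}. Our decomposition into atoms is a variant of the method of Calder\'on \cite{ca} and of Dekel,
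Kerkyacharian, Kyriazis and Petrushev \cite{dkkp}. The duality step for $L^r$-atoms is that of
\cite[Theorem 2.10]{shyy}. For weighted and variable Lebesgue spaces, the value $s=1$ appears in
\cite{sto,sa,cmn}, and an estimate of the same kind for $L^p(\rn)$ is in \cite{gk}.
In Section \ref{s5} we apply Theorem \ref{slice} to duality.

We end with our notation. Cubes have edges parallel to the axes. The cube $Q=Q(x_Q,\ell_Q)$ has center $x_Q$ and side
$\ell_Q$, and $aQ:=Q(x_Q,a\ell_Q)$. We write $\zz_+:=\nn\cup\{0\}$ and
$\psi_\tau:=\tau^{-n}\psi(\cdot/\tau)$. The Hardy--Littlewood maximal operator is $\cm$, and
$\cm^{(\theta)}f:=[\cm(|f|^\theta)]^{1/\theta}$. The relation $A\ls B$ means $A\le CB$, with $C$ independent of the
functions, cubes and coefficients involved, and $A\sim B$ means $A\ls B\ls A$. We usually omit $\rn$ from the
names of spaces. Results of \cite{zyyw} are numbered as in the arXiv version of March 2018.

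\section{Sup-doubling spaces and Orlicz-slice spaces}\label{s2}

In this section we study \eqref{D} and collect the facts about Orlicz-slice spaces that are used later.

\begin{definition}
A quasi-Banach space $X$ of measurable functions on $\rn$, identified almost everywhere, is a
\emph{ball quasi-Banach function space} \cite{shyy} if it contains the characteristic function of every ball,
$|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$, and $0\le f_m\uparrow f$ implies $\|f_m\|_X\uparrow\|f\|_X$
(the Fatou property). Here $\|f\|_X:=\infty$ for $f\notin X$. We call $X$ \emph{sup-doubling} if \eqref{D} holds.
\end{definition}

For $b\in(0,\infty)$ and a measurable function $F$, let
$$
\cp_bF(x):=\sup_Q\Big(1+\frac{|x-x_Q|}{\ell_Q}\Big)^{-b}\einf_Q|F|,
$$
where the supremum is over all cubes.

\begin{lemma}\label{lD}
A ball quasi-Banach function space $X$ is sup-doubling if and only if $\cp_b$ is bounded on $X$ for some $b$.
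If $\cm^{(\theta)}$ is bounded on $X$, then so is $\cp_{n/\theta}$.
\end{lemma}

\begin{proof}
Since $\max_j\lambda_j\chi_{2Q_j}\ls\cp_b(\max_j\lambda_j\chi_{Q_j})$, the boundedness of $\cp_b$ implies \eqref{D}.
Conversely, assume \eqref{D} and put $\lambda_Q:=\einf_Q|F|$. By approximation from inside, it suffices to use
cubes with rational vertices. Then $\sup_Q\lambda_Q\chi_Q\le|F|$ almost everywhere, and
$$\cp_bF\ls\sum_{k\ge0}2^{-kb}\sup_Q\lambda_Q\chi_{2^kQ}.$$
By \eqref{D} and the Fatou property, the $k$th term has quasi-norm at most $(2^{-b}C)^k\|F\|_X$. If $2^b>C$,
the Aoki--Rolewicz theorem allows us to sum the series. Finally, $Q$ lies in a ball centered at $x$ of radius
$\ls\ell_Q+|x-x_Q|$, and hence $\cp_{n/\theta}F\ls\cm^{(\theta)}F$.
\end{proof}

\begin{remark}\label{ex}
The $\alpha$-level set of $\max_j\lambda_j\chi_{2Q_j}$ is $\bigcup_{\lambda_j>\alpha}2Q_j$. By the Vitali lemma,
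any doubling measure of this set is at most a constant times that of $\bigcup_{\lambda_j>\alpha}Q_j$. This has two consequences.

(i) For $0<p<\infty$, the space $L^p(w)$ is sup-doubling if and only if the weight $w$ is doubling.
If such a $w$ is not in $A_\infty$, then no $\cm^{(\theta)}$ is bounded on $L^p(w)$.

(ii) Every rearrangement-invariant $X$ is sup-doubling. Indeed, $\max_j\lambda_j\chi_{2Q_j}$ splits into boundedly many
functions whose distribution functions are at most that of $\max_j\lambda_j\chi_{Q_j}$. This includes
$L^\infty$, where the vector-valued maximal inequality fails.
\end{remark}

An \emph{Orlicz function} is a non-decreasing $\Phi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and tends to
infinity. It has \emph{lower} (resp.\ \emph{upper}) \emph{type} $p$ if $\Phi(u)/u^p$ is almost increasing
(resp.\ almost decreasing) on $(0,\infty)$, that is, monotone up to a constant factor.
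We always assume that $\Phi$ has a positive lower type, but we assume no upper type. Define
\begin{align*}
p_-&:=\sup\{p>0:\ \Phi(u)/u^p\text{ is almost increasing on }[1,\infty)\},\\
p_+&:=\inf\{p>0:\ \Phi(u)/u^p\text{ is almost decreasing on }[1,\infty)\},
\end{align*}
where $\inf\emptyset:=\infty$. Then $0<p_-\le p_+\le\infty$. Any lower type is at most $p_-$, and any upper type is at least $p_+$.
Let $\|f\|_{L^\Phi}:=\inf\{\lambda>0:\int\Phi(|f|/\lambda)\le1\}$. The function $\int_0^u\Phi(v)\,dv/v$ lies between
$(\log2)\Phi(u/2)$ and $C\Phi(u)$, so it gives the same space and the same $p_\pm$. We may therefore assume that
$\Phi$ is continuous and strictly increasing.

\begin{definition}
For $t\in(0,\infty)$ and $q\in(0,\infty]$, the \emph{Orlicz-slice space} $\sli$ is defined by the quasi-norm
$$\|f\|_{\sli}:=\bigg\|\,x\mapsto\frac{\|f\chi_{B(x,t)}\|_{L^\Phi}}{\|\chi_{B(x,t)}\|_{L^\Phi}}\bigg\|_{L^q}.$$
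\end{definition}

\begin{lemma}\label{lslice}
Let $X:=\sli$ and $h(\rho):=\|\chi_{Q(0,\rho)}\|_X$.
\begin{enumerate}
\item[\rm(i)] $X$ is a ball quasi-Banach function space. If $0<p<p_-$, redefining $\Phi(u)$ as $\Phi(1)u^p$ on $[0,1]$
gives an equivalent quasi-norm. The new function has lower type $p$ and every upper type $p_1>p_+$.
\item[\rm(ii)] $\cm^{(\theta)}$ is bounded on $X$ for $0<\theta<\min\{p_-,q\}$. In particular, $X$ is sup-doubling.
\item[\rm(iii)] Let $0<p<\infty$. If $h(A\rho)\ls A^{n/p}h(\rho)$ for all $A\ge1$ and $\rho>0$, then $\min\{p_-,q\}\ge p$.
If instead $h(A\rho)\gs A^{n/p}h(\rho)$ for all such $A$ and $\rho$, then $\max\{p_+,q\}\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lower type gives the quasi-triangle inequality, and it shows that $\int\Phi(|f|)\ls1$ implies $\|f\|_{L^\Phi}\ls1$.
Monotone convergence gives the Fatou property, and hence completeness. Let $U_k:=k+[0,1)^n$ for $k\in\zz^n$.
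A ball of radius $t$ meets boundedly many $U_k$, and each $U_k$ is a union of boundedly many cubes of diameter less than $t$. Hence
\begin{equation}\label{amal}
\|f\|_X\sim\big\|\{\|f\chi_{U_k}\|_{L^\Phi}\}_k\big\|_{\ell^q},
\end{equation}
with constants depending on $t$. Changing $\Phi$ on $[0,1]$ changes $\int_{U_k}\Phi(|f|/\lambda)$ by at most $\Phi(1)$,
which proves the equivalence. The types follow from the definition of $p_\pm$.

(ii) By (i), we may assume that $\Phi$ has lower type $p>\theta$. Put $\Psi(u):=\Phi(u^{1/\theta})$ and $\kappa:=p/\theta>1$.
We must show that $\cm$ is bounded on $(E_\Psi^{q/\theta})_t$. The function $W:=\Psi^{1/\kappa}$ has lower type $1$.
Let $A>0$ be the mean of $|g|$ over a ball or cube $B$. Then
$$\frac A2\le\frac1{|B|}\int_{B\cap\{|g|>A/2\}}|g|\ls\frac{A/2}{W(A/2)}\,\frac1{|B|}\int_BW(|g|).$$
Thus $\Psi(\cm g/2)\ls[\cm(W(|g|))]^\kappa$. The maximal theorem on $L^\kappa$ now shows that $\cm$ is bounded on $L^\Psi$.
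On $U_k$, the function $\cm g$ is at most $\cm(g\chi_{3U_k})$ plus a constant times the discrete maximal function, at $k$, of
$\{\|g\|_{L^1(U_l)}\}_l$. Also $\|g\|_{L^1(U_l)}\ls\|g\chi_{U_l}\|_{L^\Psi}$. The claim follows from \eqref{amal} and the
discrete maximal theorem on $\ell^{q/\theta}$.

(iii) By \eqref{amal}, $h(\rho)\sim\rho^{n/q}$ for $\rho\ge1$, which gives the assertions on $q$. For $\rho\le1$ we have
$h(\rho)\sim1/\Phi^{-1}(\rho^{-n})$. The first hypothesis therefore gives $u'/u\ls[\Phi(u')/\Phi(u)]^{1/p}$ for
$\Phi^{-1}(1)\le u\le u'$, so $p_-\ge p$. The second gives the reverse inequality, so $p_+\le p$.
\end{proof}

\section{Hardy spaces}\label{s3}

In this section we state the main results. For $N\in\nn$ and $\psi\in\cs$, let
$$p_N(\psi):=\sum_{|\alpha|\le N}\sup_x(1+|x|)^{n+N}|\partial^\alpha\psi(x)|.$$

\begin{definition}
For $f\in\cs'$ and $\varphi\in\cs$, the \emph{radial}, \emph{Peetre} and \emph{grand maximal functions} are
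\begin{gather*}
M(f,\varphi)(x):=\sup_{\tau>0}|\varphi_\tau*f(x)|,\qquad
M_b^{**}(f,\varphi)(x):=\sup_{y\in\rn,\,\tau>0}\frac{|\varphi_\tau*f(y)|}{(1+|x-y|/\tau)^b},\\
M_Nf(x):=\sup\{|\psi_\tau*f(y)|:\ p_N(\psi)\le1,\ |x-y|<\tau\}.
\end{gather*}
The space $H_{X,N}$ consists of those $f\in\cs'$ with $\|f\|_{H_{X,N}}:=\|M_Nf\|_X<\infty$.
\end{definition}

\begin{definition}
Let $r\in[1,\infty]$, $s\in(0,\infty)$ and $d\in\zz_+$. An \emph{$(r,d)$-atom} on a cube $Q$ is a function $a$ supported in $Q$ with
$\|a\|_{L^r}\le|Q|^{1/r}$ and $\int a(x)x^\alpha\,dx=0$ for $|\alpha|\le d$. The space $H_X^{r,s,d}$ consists of those $f\in\cs'$ for which
$$\|f\|_{H_X^{r,s,d}}:=\inf\bigg\|\Big(\sum_j\lambda_j^s\chi_{Q_j}\Big)^{1/s}\bigg\|_X<\infty.$$
The infimum is over all representations $f=\sum_j\lambda_ja_j$ in $\cs'$, with $\lambda_j\ge0$ and $a_j$ an $(r,d)$-atom on $Q_j$.
\end{definition}

This is the atomic space of \cite{shyy,zyyw}; we have only moved the factor $\|\chi_{Q_j}\|_X^{-1}$ from the atom into its coefficient.

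\subsection{Characterizations in terms of maximal functions and bounded atoms}

\begin{theorem}\label{main}
For a ball quasi-Banach function space $X$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is sup-doubling.
\item[\rm(ii)] There exist $N\in\nn$ and $\varphi\in\cs$ with $\int\varphi\ne0$ such that $H_{X,N}\ne\{0\}$ and
$\|M_Nf\|_X\sim\|M(f,\varphi)\|_X$ for all $f\in\cs'$.
\item[\rm(iii)] There exist $N\in\nn$, $s\in(0,\infty)$ and $d\in\zz_+$ such that $H_{X,N}=H_X^{\infty,s,d}$ with equivalent quasi-norms.
\end{enumerate}
\end{theorem}

When these conditions hold, the parameters can be chosen as follows.

\begin{theorem}\label{quant}
Let $X$ be a ball quasi-Banach function space on which $\cp_b$ is bounded.
\begin{enumerate}
\item[\rm(i)] For every $N\ge\lfloor b\rfloor+2$, every $\varphi\in\cs$ with $\int\varphi\neq0$ and every $f\in\cs'$,
$$\|M(f,\varphi)\|_X\sim\|M_b^{**}(f,\varphi)\|_X\sim\|M_Nf\|_X.$$
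In particular, $H_X:=H_{X,N}$ does not depend on such $N$.
\item[\rm(ii)] Let $s\in(0,1]$ and $d\in\zz_+$. Assume either that $d+1>b$, or that $\cm^{(\theta)}$ is bounded on $X$ for some
$\theta\in(0,1]$ with $n+d+1>n/\theta$. Then $H_X=H_X^{\infty,s,d}$ with equivalent quasi-norms.
\end{enumerate}
\end{theorem}

No decay at infinity is assumed; the theorem applies, for instance, to $X=L^\infty$ and $f=1$.

\subsection{Atomic characterizations of Orlicz-slice Hardy spaces}

For $X=\sli$, the \emph{Orlicz-slice Hardy space} $\hsli$ is defined by the quasi-norm $\|M(f,\varphi)\|_X$, where $\int\varphi\ne0$.
By Lemmas \ref{lD} and \ref{lslice}(ii) and Theorem \ref{quant}(i), it equals $H_X$.

\begin{theorem}\label{slice}
Let $\Phi$ be an Orlicz function of positive lower type, $t\in(0,\infty)$, $q\in(0,\infty]$ and $X:=\sli$. Let
$r\in[1,\infty]$, $s\in(0,\infty)$ and $d\in\zz_+$. Then $\hsli=H_X^{r,s,d}$ with equivalent quasi-norms if and only if
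all of the following hold:
\begin{enumerate}
\item[\rm(a)] $s\le1$;
\item[\rm(b)] $n+d+1>n/\min\{p_-,q\}$;
\item[\rm(c)] $r=\infty$ or $r>\max\{p_+,q\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This settles the question on atoms in \cite[Remark 3.14(ii)]{zyyw}. The endpoint for $s$ in \eqref{old} is always allowed,
as is every $s\le1$. The endpoint $r=\max\{1,q,p_+\}<\infty$ is allowed exactly when $\max\{q,p_+\}<1$.
If $\max\{q,p_+\}=\infty$, for example when $\Phi(u)=e^u-1$, then bounded atoms characterize $\hsli$, but $L^r$-atoms with $r<\infty$ do not.

Suppose that $q<\infty$, that $\Phi$ has lower and upper types $p_\Phi^\pm$, and that (a)--(c) hold with $p_\Phi^\pm$ in place of $p_\pm$.
Then the constants are independent of $t$, as in \cite{zyyw}. Indeed, $\Phi$ need not be modified in the proof, and the maximal inequalities
used there are uniform in $t$ by \cite[Theorem 2.20, Lemmas 2.31 and 4.4]{zyyw}.
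\end{remark}

\subsection{Characterizations in terms of Littlewood--Paley functions}

Fix $\phi\in\cs$ with $\chi_{\{2\le|\xi|<4\}}\le\phi\le\chi_{\{1\le|\xi|<8\}}$, and let $\phi(\tau D)$ be the Fourier multiplier with symbol
$\phi(\tau\,\cdot)$. Put
\begin{align*}
g(f)(x)&:=\Big(\int_0^\infty|\phi(\tau D)f(x)|^2\frac{d\tau}\tau\Big)^{1/2},\\
S(f)(x)&:=\Big(\iint_{|x-y|<\tau}|\phi(\tau D)f(y)|^2\frac{dy\,d\tau}{\tau^{n+1}}\Big)^{1/2}.
\end{align*}
We say that $T\in\{g,S\}$ \emph{characterizes} $H_X$ if $H_X$ consists of those $f\in\cs'$ such that $T(f)\in X$ and
$\psi_\tau*f\to0$ in $\cs'$ as $\tau\to\infty$ for all $\psi\in\cs$, and if moreover $\|f\|_{H_X}\sim\|T(f)\|_X$ on $H_X$.

\begin{theorem}\label{lp}
Let $\Phi$, $t$ and $q$ be as in Theorem \ref{slice}, and let $T\in\{g,S\}$. Then $T$ characterizes $\hsli$ if and only if
$\max\{p_+,q\}<\infty$.
\end{theorem}

The new part of Theorem \ref{lp} is the necessity. We do not treat the endpoints of the molecular and finite atomic characterizations
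of \cite{zyyw}, nor the analogue of Theorem \ref{lp} for general $X$.

\section{Proofs of the results from Section \ref{s3}}\label{s4}

We write $\gamma:=n+d+1$ throughout. Translating a test function gives
\begin{equation}\label{T}
|\psi_\tau*f(y)|\le p_N(\psi)\big(1+|x-y|/\tau\big)^{n+N}M_Nf(x)
\end{equation}
for all $\psi\in\cs$, $x,y\in\rn$ and $\tau>0$. In particular, $M(f,\varphi)\ls M_Nf$. Also, if $f\neq0$, then
\begin{equation}\label{low}
M_Nf(x)\ge c_f(1+|x|)^{-n-N}\quad\text{for some }c_f>0.
\end{equation}

\subsection{Two pointwise estimates}

\begin{lemma}\label{lmax}
Let $\varphi\in\cs$ with $\int\varphi\ne0$, let $b>0$ and let $N\ge\lfloor b\rfloor+2$. For every $f\in\cs'$,
$$M_Nf\ls M_b^{**}(f,\varphi)\ls\cp_b\big(M(f,\varphi)\big)\quad\text{on }\rn.$$
\end{lemma}

\begin{proof}
We may assume that $\int\varphi=1$ and work at $x=0$. By \cite[Lemma 2.1.5]{gr}, for any $m\in\nn$ and $\psi\in\cs$ there are
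$\Theta^{(u)}\in\cs$ such that
$$\psi=\int_0^1\Theta^{(u)}*\varphi_u\,du,\qquad\int(1+|z|)^m|\Theta^{(u)}(z)|\,dz\le C_{\varphi,m}u^mp_{m+1}(\psi).$$
For $\varepsilon\in[0,1]$ and $L\ge0$, put
\begin{gather*}
w(y,\tau):=(1+|y|/\tau)^{-b}(1+\varepsilon|y|)^{-L}(1+\varepsilon/\tau)^{-L},\\
U:=\sup_{y\in\rn,\ 0<\tau<1/\varepsilon}w(y,\tau)|\varphi_\tau*f(y)|.
\end{gather*}
If $\varepsilon\tau<1$ and $0<u\le1$, then $w(y,\tau)\le u^{-b-L}(1+|z|)^{b+L}w(y-\tau z,u\tau)$. Moreover,
$$\psi_\tau*f(y)=\int_0^1\!\int\Theta^{(u)}(z)\,\varphi_{u\tau}*f(y-\tau z)\,dz\,du.$$
Taking $m:=\lfloor b+L\rfloor+1$, we obtain
\begin{equation}\label{wU}
w(y,\tau)|\psi_\tau*f(y)|\le C_L\,p_{m+1}(\psi)\,U\qquad(\varepsilon\tau<1).
\end{equation}
For $\varepsilon=L=0$ we have $U=M_b^{**}(f,\varphi)(0)$, and \eqref{wU} gives the first inequality of the lemma.

Suppose that $0<U<\infty$, and choose $(y,\tau)$ with $\varepsilon\tau<1$ and $w(y,\tau)|\varphi_\tau*f(y)|>U/2$.
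By \eqref{wU} with $\psi=\partial_i\varphi$, we have $\tau|\nabla(\varphi_\tau*f)|\le C_L'U/w(y,\tau)$ on $Q(y,\tau)$.
Hence there is $c_L\in(0,1)$, independent of $\varepsilon$ and $f$, such that on $Q(y,c_L\tau)$
$$M(f,\varphi)\ge|\varphi_\tau*f|\ge\frac U{4w(y,\tau)}\ge\frac U4(1+|y|/\tau)^b.$$
It follows that
\begin{equation}\label{UP}
U\le4c_L^{-b}\,\cp_b(M(f,\varphi))(0)\quad\text{whenever }U<\infty.
\end{equation}
Since $f\in\cs'$, there is $L$ with $|\varphi_\tau*f(y)|\le C_f(1+|y|)^L(\tau+1/\tau)^L$. For this $L$ and every $\varepsilon>0$, $U$ is finite.
If $\cp_b(M(f,\varphi))(0)<\infty$, then letting $\varepsilon\to0$ in \eqref{UP} shows that $M_b^{**}(f,\varphi)(0)<\infty$.
We may then apply \eqref{UP} with $\varepsilon=L=0$, where the constant is independent of $f$.
\end{proof}

Given countably many cubes $Q_j$ and numbers $\lambda_j\ge0$, put $\omega_{x,\tau}(y):=\tau^{-n}(1+|x-y|/\tau)^{-\gamma}$ and
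\begin{equation}\label{FG}
F:=\sum_j\lambda_j\chi_{Q_j},\qquad
G(x):=\sup_{\tau>0}\sum_j\lambda_j\min\Big\{1,\frac{\ell_{Q_j}}\tau\Big\}^{d+1}\int_{Q_j}\omega_{x,\tau}.
\end{equation}
If $a$ is an $(\infty,d)$-atom on $Q$ and $|x-y|<\tau$, then
\begin{equation}\label{one}
|\psi_\tau*a(y)|\ls p_{d+1}(\psi)\min\{1,\ell_Q/\tau\}^{d+1}\int_Q\omega_{x,\tau}.
\end{equation}
This follows from the size of $a$ when $\ell_Q\ge\tau$, and from Taylor's formula and the moment conditions when $\ell_Q<\tau$.

\begin{lemma}\label{lsum}
If $0<b<d+1$, then $G\ls\cp_bF$. If $0<\theta\le1$ and $n/\theta<\gamma$, then $G\ls\cm^{(\theta)}F$.
\end{lemma}

\begin{proof}
Fix $x$ and $\tau$, and write $\omega:=\omega_{x,\tau}$. Let $J_0:=\{j:\ell_{Q_j}\ge\tau\}$ and, for $k\ge1$, let
$J_k:=\{j:2^{-k}\tau\le\ell_{Q_j}<2^{1-k}\tau\}$. Let $\mathcal G_k$ be a tiling of $\rn$ by a grid of cubes of side $2^{-k-2}\tau$.
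For $j\in J_k$, the cube $Q_j$ is covered by the cubes $3R$ with $R\in\mathcal G_k$ and $R\subset Q_j$.
On each $3R$ we have $\omega\sim\omega(x_R)$. Also,
$$\sum_{j:\,Q_j\supset R}\lambda_j\le m_R:=\einf_RF.$$
Hence the sum in \eqref{FG} is at most a constant times
\begin{equation}\label{Sk}
\sum_{k\ge0}2^{-k(d+1)}\Sigma_k,\qquad\text{where }\ \Sigma_k:=\sum_{R\in\mathcal G_k}m_R|R|\,\omega(x_R).
\end{equation}
By definition, $m_R\ls2^{kb}(1+|x-x_R|/\tau)^b\cp_bF(x)$. If $b<d+1$, then $\gamma-b>n$, and so $\Sigma_k\ls2^{kb}\cp_bF(x)$.
Summing in \eqref{Sk} gives the first assertion. For the second, $\theta\le1$ and $\gamma\theta>n$ give
$$\Sigma_k\le\Big(\sum_{R\in\mathcal G_k}[m_R|R|\omega(x_R)]^\theta\Big)^{1/\theta}
\ls(2^{-k}\tau)^{n-n/\theta}\Big(\int F^\theta\omega^\theta\Big)^{1/\theta}\ls2^{k(n/\theta-n)}\cm^{(\theta)}F(x).$$
Since $n/\theta-n<d+1$, the series \eqref{Sk} again converges.
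\end{proof}

\subsection{Proof of Theorem \ref{quant}}

The next lemma handles the part of a distribution that does not decay at infinity.

\begin{lemma}\label{lbdd}
Every $g\in L^\infty$ can be written in $\cs'$ as $C\|g\|_{L^\infty}\sum_ja_j$, where the $a_j$ are $(\infty,d)$-atoms on cubes $Q_j$
with $\sum_j\chi_{Q_j}\le C$. Here $C$ depends only on $n$ and $d$.
\end{lemma}

\begin{proof}
Let $|x|_\infty:=\max_i|x_i|$. Splitting $\rn$ into $2n$ congruent sectors, we may assume that $g$ is supported in $\{x_1=|x|_\infty\}$.
For $m\in\zz$, let
$$E_m:=\{2^m\le x_1=|x|_\infty<2^{m+1}\},\qquad Q_m:=[2^m,9\cdot2^m]\times[-2^{m+2},2^{m+2}]^{n-1}.$$
The cubes $Q_m$ have bounded overlap, and $E_m\cup E_{m+1}\subset Q_m$. Let $P_m$ be $\chi_{E_m}$ times a polynomial of degree at most $d$,
chosen to have the same moments up to order $d$ as $g\sum_{l<m}\chi_{E_l}$. By scaling, $\|P_m\|_{L^\infty}\ls\|g\|_{L^\infty}$.
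The functions $g\chi_{E_m}+P_m-P_{m+1}$ have vanishing moments up to order $d$ and are supported in $Q_m$.
Their sum converges boundedly almost everywhere to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Part (i) follows from \eqref{T} and Lemma \ref{lmax}. For (ii), fix $N\ge\max\{\lfloor b\rfloor+2,d+1\}$.
Under either hypothesis, Lemma \ref{lsum} gives $\|G\|_X\ls\|F\|_X$. If $f=\sum_j\lambda_ja_j$ in $\cs'$, then $M_Nf\ls G$ by \eqref{one}.
Since $s\le1$, we get $\|f\|_{H_X}\ls\|f\|_{H_X^{\infty,s,d}}$. Moreover, if $F\in X$, then $G$ is finite at some point, and
\eqref{one} with $\tau=1$ gives
\begin{equation}\label{abs}
\sum_j\lambda_j\sup\Big\{\Big|\int a\psi\Big|:\ a\text{ is an $(\infty,d)$-atom on }Q_j\Big\}\le C_Gp_{d+1}(\psi),\qquad\psi\in\cs.
\end{equation}

It remains to decompose a given $f\in H_X\setminus\{0\}$. In the rest of this proof, distances are measured by $|\cdot|_\infty$.

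\emph{Step 1: the pieces.} Choose $\vartheta\in C_c^\infty((-1,1)^n)$ with $\int\vartheta=1$ and $\int x^\alpha\vartheta=0$ for $1\le|\alpha|\le d$.
For $k\in\zz$, put
$$\vartheta^k:=\vartheta_{2^{-k}},\quad\psi^k:=\vartheta^{k+1}-\vartheta^k,\quad u_k:=(\vartheta^{k+1}+\vartheta^k)*f,\quad v_k:=\vartheta^k*\vartheta^k*f.$$
Then $v_{k+1}-v_k=\psi^k*u_k$, and $v_k\to f$ in $\cs'$ as $k\to\infty$. By \eqref{T},
\begin{equation}\label{uv}
|u_k(y)|+|v_k(y)|+|v_{k+1}(y)|\ls M_Nf(z)\qquad\text{if }|y-z|_\infty\le4\cdot2^{-k}.
\end{equation}
For $i\in\zz$, let $\Omega_i$ be the open set $\{M_Nf>2^i\}$. Let $\delta_i$ be the distance to its complement, with $\delta_i:=\infty$ if $\Omega_i=\rn$.
The function $M_Nf$ is finite almost everywhere and satisfies \eqref{low}. Hence $\delta_i(y)$ decreases from $\infty$ to $0$ as $i$ runs through $\zz$.
So, for each $k$, the sets
$$E_{i,k}:=\{y:\ \delta_{i+1}(y)\le3\cdot2^{-k}<\delta_i(y)\},\qquad i\in\zz,$$
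partition $\rn$. By \eqref{uv}, $|u_k|\ls2^i$ on $E_{i,k}$. Put $B_{i,k}:=\psi^k*(\chi_{E_{i,k}}u_k)$, so that $|B_{i,k}|\ls2^i$.

We claim that, uniformly over finite intervals $\Lambda\subset\zz$,
\begin{equation}\label{tele}
\Big|\sum_{k\in\Lambda}B_{i,k}(x)\Big|\ls2^i.
\end{equation}
Indeed, $\psi^k$ is supported in $\{|y|_\infty<2^{-k}\}$, and the $\delta_i$ are $1$-Lipschitz. Thus $B_{i,k}(x)=0$ unless
$\delta_{i+1}(x)<4\cdot2^{-k}$ and $\delta_i(x)>2\cdot2^{-k}$. On the other hand, $B_{i,k}(x)=v_{k+1}(x)-v_k(x)$ if
$\delta_{i+1}(x)\le2\cdot2^{-k}$ and $\delta_i(x)\ge4\cdot2^{-k}$. The $k$ of this last kind form an interval, on which the sum telescopes,
and its end terms are $O(2^i)$ by \eqref{uv}. At most two other terms are non-zero. This proves \eqref{tele}.

\emph{Step 2: the atoms.} Let $I:=\{i:\Omega_i\ne\rn\}$. For $i\in I$, choose a maximal disjoint family of cubes $Q(y,\delta_i(y)/50)$, $y\in\Omega_i$.
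Denote their centers by $y_{i,m}$, and put $\ell_{i,m}:=\delta_i(y_{i,m})$ and $Q_{i,m}:=Q(y_{i,m},\ell_{i,m})$.
As in the usual Whitney construction, the cubes $Q_{i,m}$ lie in $\Omega_i$ and have bounded overlap in $m$, and the cubes $\frac18Q_{i,m}$ cover $\Omega_i$.
Hence there are smooth $\eta_{i,m}\ge0$, supported in $\frac14Q_{i,m}$, with $\sum_m\eta_{i,m}=\chi_{\Omega_i}$ and $|\nabla\eta_{i,m}|\ls1/\ell_{i,m}$. Define
$$A_{i,m,k}:=\psi^k*(\eta_{i,m}\chi_{E_{i,k}}u_k),\qquad A_{i,m}^K:=\sum_{-K\le k<K}A_{i,m,k}.$$
On the support of $\eta_{i,m}$ we have $\delta_i\le9\ell_{i,m}/8$. So $A_{i,m,k}=0$ unless $2^{-k}<3\ell_{i,m}/8$, and $A_{i,m,k}$ is supported in $Q_{i,m}$.
Its moments up to order $d$ vanish, because those of $\psi^k$ do. Moreover,
$$|A_{i,m,k}-\eta_{i,m}B_{i,k}|\ls2^i2^{-k}/\ell_{i,m}.$$
Sum this over those $k\in[-K,K)$ with $2^{-k}<\ell_{i,m}$, and use \eqref{tele}. We find that $A_{i,m}^K$ is $C2^i$ times an $(\infty,d)$-atom on $Q_{i,m}$,
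uniformly in $K$. Since $\int\psi^k=0$, we also have $|\int A_{i,m,k}\psi|\ls2^{i-k}|Q_{i,m}|\|\nabla\psi\|_{L^\infty}$ for $\psi\in\cs$.
Hence $A_{i,m}^K$ converges weak-$*$ in $L^\infty$, as $K\to\infty$, to a function $A_{i,m}$ of the same form. Finally,
\begin{equation}\label{coef}
\sum_{i\in I}\sum_m2^{is}\chi_{Q_{i,m}}\ls\sum_{i\in\zz}2^{is}\chi_{\Omega_i}\ls(M_Nf)^s.
\end{equation}

\emph{Step 3: convergence.} By \eqref{coef}, the estimate \eqref{abs} applies to the family $(2^i,Q_{i,m})$. So $\sum_{i,m}A_{i,m}$ converges absolutely in $\cs'$,
and by dominated convergence it is the limit of $\sum_{i,m}A^K_{i,m}$. By construction,
$$v_K-\sum_{i\in I}\sum_mA_{i,m}^K=v_{-K}+\sum_{i\notin I}\ \sum_{-K\le k<K}B_{i,k}.$$
The left-hand side tends in $\cs'$ to $g:=f-\sum_{i,m}A_{i,m}$. By \eqref{uv}, on each compact set the upper limit of $\sup|v_{-K}|$ is at most
$C\inf_\rn M_Nf$. If $i\notin I$, then $2^i\le\inf_\rn M_Nf$. So \eqref{tele} bounds the double sum on the right by $C\inf_\rn M_Nf$ as well.
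Testing against $C_c^\infty$ shows that $g\in L^\infty$ and $\|g\|_{L^\infty}\ls\inf_\rn M_Nf$.

Decompose $g$ by Lemma \ref{lbdd}. Together with \eqref{coef}, this gives $f=\sum_j\lambda_ja_j$ with
$(\sum_j\lambda_j^s\chi_{Q_j})^{1/s}\ls M_Nf$ pointwise. Hence $\|f\|_{H_X^{\infty,s,d}}\ls\|f\|_{H_X}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lD} and Theorem \ref{quant}, (i) implies (ii) and (iii); note that $H_X$ contains non-zero atoms.
The two converses use the same construction. Let $N$ be as in (ii) or (iii), and put $b:=n+N$.

\emph{Step 1: reduction to step functions.} Let $d\in\zz_+$, let $K$ be an odd positive integer, and put $D:=K(d+2)$.
Constants in this proof may depend on $d$, but not on $K$ unless indicated. The \emph{$D$-adic cubes} are the sets $D^{-k}(z+[0,1)^n)$, with $k\in\zz$ and $z\in\zz^n$.
Every cube $Q$ contains a $D$-adic cube of side at least $\ell_Q/(2D)$. Call $F$ a \emph{step function} if it is the maximum of finitely many functions
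$2^i\chi_R$, with $i\in\zz$ and $R$ a $D$-adic cube. Given $\lambda_j$ and $Q_j$, shrink each cube in this way and round each $\lambda_j>0$ down to a power of $2$.
This gives a step function $F$ with
$$F\le\max_j\lambda_j\chi_{Q_j}\qquad\text{and}\qquad\max_j\lambda_j\chi_{2Q_j}\le C_D\cp_bF.$$
So it suffices to prove, for one choice of $d$ and $K$, that $\|\cp_bF\|_X\le C_D\|F\|_X$ for all step functions $F$.

Fix such an $F$. For a $D$-adic cube $R$, let $\mu_R:=\inf_RF$. Let $\cR$ be the set of those $R$ for which $\mu_R$ is strictly larger than the value at the parent of $R$.
This set is finite. If $R'\subsetneq R$ both belong to $\cR$, then $\mu_{R'}\ge2\mu_R$. Therefore, for each $s>0$,
\begin{equation}\label{lac}
\Big(\sum_{R\in\cR}\mu_R^s\chi_R\Big)^{1/s}\le C_sF.
\end{equation}
Suppose that $\einf_QF>0$. The cube $Q$ contains a $D$-adic cube $R'$ of side at least $\ell_Q/(2D)$, and $R'$ lies in some $R\in\cR$ with
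$\mu_R=\mu_{R'}\ge\einf_QF$. Since $1+|x-x_R|/\ell_R\ls D(1+|x-x_Q|/\ell_Q)$, we obtain
\begin{equation}\label{PF}
\cp_bF(x)\ls K^b\max_{R\in\cR}\mu_R\big(1+|x-x_R|/\ell_R\big)^{-b}.
\end{equation}

\emph{Step 2: a triangular system.} Divide $[0,1)$ into $d+2$ equal intervals. By counting dimensions, there is a real function of $x_1$ which is constant on each of them,
has supremum norm $1$, and is orthogonal to $1,x_1,\dots,x_1^d$. It defines a non-constant $(\infty,d)$-atom $a$ on $[0,1)^n$.
Choose a real $\zeta\in C_c^\infty((0,1)^n)$ with $\int\zeta=0$ and $\int a\zeta=1$.

For $R\in\cR$, transfer $a$ and $\zeta$ to the cube $K^{-1}R$ by translation and dilation. Call the results $a_R$ and $\zeta_R$, normalized by
$\|a_R\|_{L^\infty}=1$ and $\int a_R\zeta_R=1$. Since $K$ is odd, $a_R$ is constant on each $D$-adic child of $R$. Hence
$$\int a_{R'}\zeta_R=0\qquad\text{unless }R'\subset R.$$
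Put $f:=\sum_{R\in\cR}\epsilon_R\mu_Ra_R$, with $\epsilon_R\in\{-1,1\}$. Then $\int f\zeta_R$ equals $\epsilon_R\mu_R$ plus a real number that depends only on the signs
of strictly smaller cubes. Choosing the signs in order of increasing side length, we arrange that $|\int f\zeta_R|\ge\mu_R$ for every $R\in\cR$.
By \eqref{T} with $\tau=\ell_R/K$,
$$\mu_R\ls K^b(1+|x-x_R|/\ell_R)^bM_Nf(x).$$
Together with \eqref{PF}, this yields
\begin{equation}\label{key}
\cp_bF\ls K^{2b}M_Nf.
\end{equation}

\emph{Step 3: {\rm(iii)} implies {\rm(i)}.} Take $d$ and $s$ from (iii), and let $K=1$. By \eqref{key}, (iii) and \eqref{lac},
$\|\cp_bF\|_X\ls\|M_Nf\|_X\ls\|F\|_X$.

\emph{Step 4: {\rm(ii)} implies {\rm(i)}.} Take $d:=2b$ and $K\ge3$. If $x\in R$, then $|\varphi_\tau*a_R(x)|\ls1$.
If $x\notin R$, then the distance from $x$ to $K^{-1}R$ is comparable to $\ell_R+|x-x_R|$. In this case Taylor's formula and the decay of $\varphi$ give
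\begin{align*}
|\varphi_\tau*a_R(x)|&\ls\Big(\frac{\ell_R}{K\tau}\Big)^\gamma\Big(1+\frac{\ell_R+|x-x_R|}\tau\Big)^{-2\gamma}
\ls K^{-\gamma}\min\Big\{1,\frac{\ell_R}\tau\Big\}^{d+1}\int_R\omega_{x,\tau}.
\end{align*}
Sum over $R$, apply Lemma \ref{lsum} to the family $(\mu_R,R)_{R\in\cR}$, and use \eqref{lac}. The result is
$$M(f,\varphi)\ls F+K^{-\gamma}\cp_bF.$$
By \eqref{key} and (ii), it follows that
$$\|\cp_bF\|_X\le CK^{2b}\|F\|_X+CK^{2b-\gamma}\|\cp_bF\|_X,$$
with $C$ independent of $K$ and $F$. Since $F$ is bounded with bounded support, $\cp_bF\le C_F(1+|\cdot|)^{-b}$.
This function belongs to $X$, by \eqref{low} and the assumption $H_{X,N}\neq\{0\}$. Since $\gamma>2b$, we may fix $K$ so large that
$CK^{2b-\gamma}\le1/2$, and absorb the last term.
\end{proof}

\subsection{Proofs of Theorems \ref{slice} and \ref{lp}}

From now on $X:=\sli$, and $N\ge d+1$ is so large that $H_{X,N}=H_X$.

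\begin{proof}[Proof of the sufficiency in Theorem \ref{slice}]
Put $\sigma:=n/\gamma$. By (b), $\sigma<\min\{1,p_-,q\}$. Choosing $\theta$ between these two numbers, we obtain the case $r=\infty$ from
Lemma \ref{lslice}(ii) and Theorem \ref{quant}(ii).

Let $r<\infty$. Since $(\infty,d)$-atoms are $(r,d)$-atoms, $H_X$ embeds into $H_X^{r,s,d}$. By the Fatou property and (a), it remains to prove that
\begin{equation}\label{goal}
\|M_Nf\|_X\ls\|F\|_X,\qquad\text{where }\ f=\sum_j\lambda_ja_j,\quad F=\sum_j\lambda_j\chi_{Q_j},
\end{equation}
for finite sums of $(r,d)$-atoms with $\lambda_j>0$.

By Lemma \ref{lslice}(i) and (c), we may assume that $\Phi$ has a lower type greater than $\sigma$ and an upper type $p_1<r$.
Fix $r_0\in(\max\{p_1,q\},r)$, and let $Y$ be the space with $\|g\|_Y:=\||g|^{1/\sigma}\|_X^\sigma$.
It is an Orlicz-slice space and, up to an equivalent norm, a Banach function space. We use two results of \cite{zyyw}.
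First, the $\ell^{1/\sigma}$-valued maximal inequality holds on $Y$ \cite[Theorem 2.20]{zyyw}. Hence, for all $\mu_j\ge0$ and all cubes $R_j$,
\begin{equation}\label{FS}
\Big\|\sum_j\mu_j(\cm\chi_{R_j})^{1/\sigma}\Big\|_X\ls\Big\|\sum_j\mu_j\chi_{R_j}\Big\|_X.
\end{equation}
Second, $\cm^{((r_0/\sigma)')}$ is bounded on the associate space $Y'$ \cite[Theorem 2.26 and Lemma 4.4]{zyyw}.

Each cube lies in a cube of comparable side from one of $3^n$ shifted dyadic grids. By \eqref{FS}, we may therefore assume that all $Q_j$ belong to one grid.
We now regroup the atoms. Put $\Lambda_j:=\sum_{i:\,Q_i\supset Q_j}\lambda_i$ and $J_k:=\{j:2^k<\Lambda_j\le2^{k+1}\}$ for $k\in\zz$.
Let $\cR_k$ be the set of maximal cubes in $\{Q_j:j\in J_k\}$. Considering the smallest of these $Q_j$ that contains a given point, we see that
$\sum_{j\in J_k}\lambda_j\chi_{Q_j}\le2^{k+1}$. For $R\in\cR_k$, let
$$A_{k,R}:=2^{-k-1}\sum_{j\in J_k,\ Q_j\subset R}\lambda_ja_j.$$
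By convexity,
$$\int|A_{k,R}|^r\le2^{-k-1}\sum_{j\in J_k,\ Q_j\subset R}\lambda_j|Q_j|\le|R|.$$
Thus $A_{k,R}$ is an $(r,d)$-atom on $R$, and $f=\sum_{k,R}2^{k+1}A_{k,R}$. The cubes of $\cR_k$ are disjoint, and $F>2^k$ on each of them. Hence
\begin{equation}\label{geo}
\sum_{k,R}2^k\chi_R\ls F\qquad\text{and}\qquad\sum_{k,R}2^{k\sigma}\chi_R\ls F^\sigma.
\end{equation}

Put $g_{k,R}:=\chi_{2R}\cm A_{k,R}$. Using Taylor's formula outside $2R$, we have
$$M_NA_{k,R}\ls g_{k,R}+(\cm\chi_R)^{1/\sigma}.$$
The second terms contribute $O(\|F\|_X)$ to \eqref{goal}, by \eqref{FS} and \eqref{geo}. For the first terms, note that $\cm$ is of weak type $(r,r)$,
also when $r=1$, and that $r_0<r$. So $\|g_{k,R}\|_{L^{r_0}}\ls|R|^{1/r_0}$. For $w\ge0$ with $\|w\|_{Y'}\le1$, H\"older's inequality and \eqref{geo} give
$$\int\Big(\sum_{k,R}2^kg_{k,R}\Big)^\sigma w\le\sum_{k,R}2^{k\sigma}\int g_{k,R}^\sigma w
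\ls\sum_{k,R}2^{k\sigma}\int_R\cm^{((r_0/\sigma)')}w\ls\|F^\sigma\|_Y=\|F\|_X^\sigma.$$
Taking the supremum over $w$ proves \eqref{goal}.
\end{proof}

In the two remaining proofs, $h$ is as in Lemma \ref{lslice}. For $\rho>0$, $m\in\nn$ and $\beta\ge0$, we put
$$Q_k:=Q(0,2^k\rho),\qquad W_\beta:=\sum_{k=1}^m2^{-k\beta}\chi_{Q_k}.$$
Constants are independent of $\rho$ and $m$. If $\beta>0$, then $(\sum_{k=1}^m2^{-k\beta s}\chi_{Q_k})^{1/s}\sim W_\beta\sim\max_{1\le k\le m}2^{-k\beta}\chi_{Q_k}$.

\begin{proof}[Proof of the necessity in Theorem \ref{slice}]
We are given that, for all finite sums of $(r,d)$-atoms,
\begin{equation}\label{syn}
\Big\|M_N\Big(\sum_j\lambda_ja_j\Big)\Big\|_X\ls\Big\|\Big(\sum_j\lambda_j^s\chi_{Q_j}\Big)^{1/s}\Big\|_X.
\end{equation}

(a) Repeating one non-zero atom $m$ times gives $m\ls m^{1/s}$, so $s\le1$.

(b) Choose an $(\infty,d)$-atom $a$ on $Q(0,1)$ with $c:=\int a(x)x_1^{d+1}\,dx>0$, and choose $\zeta\in C_c^\infty$ equal to $x_1^{d+1}$ on $Q(0,1)$.
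Let $a_k:=a(\cdot/(2^k\rho))$. Then
$$\int a_k\,\zeta_{2^l\rho}=c\,2^{(k-l)\gamma}\qquad(0\le k\le l).$$
By \eqref{T}, $M_Na_0\gs W_\gamma$, and so \eqref{syn} gives $\|W_\gamma\|_X\ls h(\rho)$. Next let $f:=\sum_{k=1}^m2^{-k\gamma}a_k$.
Since $\int f\zeta_{2^m\rho}=cm2^{-m\gamma}$, we have $M_Nf\gs m2^{-m\gamma}$ on $Q_m$. A second use of \eqref{syn} yields
$$m2^{-m\gamma}h(2^m\rho)\ls\|W_\gamma\|_X\ls h(\rho).$$
For a large fixed $m$, this gives $h(2^m\rho)\le2^{m\gamma-1}h(\rho)$ for all $\rho$. By iteration, $h(A\rho)\ls A^{\gamma-1/m}h(\rho)$ for $A\ge1$.
Now (b) follows from Lemma \ref{lslice}(iii).

(c) Let $r<\infty$. For $g\in L^r$ supported in a cube $Q$, let $\pi_Qg$ be $\chi_Q$ times the polynomial of degree at most $d$ that has the same moments on $Q$ as $g$, up to order $d$.
Then $|\pi_Qg|\ls|Q|^{-1}\|g\|_{L^1}\chi_Q$, and $g-\pi_Qg$ is $C|Q|^{-1/r}\|g\|_{L^r}$ times an $(r,d)$-atom on $Q$.
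Recall also that $|f|\ls M_Nf$ almost everywhere for $f\in L^1$.

Let $f:=\sum_{k=1}^m(\chi_{Q_0}-\pi_{Q_k}\chi_{Q_0})$. Then $m\chi_{Q_0}\ls M_Nf+W_n$ and $W_n\le W_{n/r}$. So \eqref{syn} gives
\begin{equation}\label{c1}
m\,h(\rho)\ls\|W_{n/r}\|_X.
\end{equation}
If $r>1$, apply \eqref{syn} to $W_{n/r}-\pi_{Q_m}W_{n/r}$. Since $\|W_{n/r}\|_{L^r}^r\sim m|Q_0|$, we get
\begin{equation}\label{c2}
\|W_{n/r}\|_X\ls m^{1/r}2^{-mn/r}h(2^m\rho).
\end{equation}
If $r=1$, use instead that $M_N\chi_{Q_0}\gs W_n$, by \eqref{T}. Hence
$$W_n\ls M_N(\chi_{Q_0}-\pi_{Q_m}\chi_{Q_0})+2^{-mn}\chi_{Q_m},$$
and \eqref{syn} gives
\begin{equation}\label{c3}
\|W_n\|_X\ls2^{-mn}h(2^m\rho).
\end{equation}
In both cases, \eqref{c1}--\eqref{c3} show that $h(2^m\rho)\ge2^{mn/r+1}h(\rho)$ for a large fixed $m$ and all $\rho$.
Thus $h(A\rho)\gs A^{n/r+1/m}h(\rho)$ for $A\ge1$, and Lemma \ref{lslice}(iii) gives $\max\{p_+,q\}<r$.
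\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
If $\max\{p_+,q\}<\infty$, then by Lemma \ref{lslice}(i) we may assume that $\Phi$ has a finite upper type. For such $\Phi$ and $q$, both $S$ and $g$
characterize $\hsli$, by \cite[Theorems 3.17 and 3.18]{zyyw}.

Conversely, suppose that $T$ characterizes $H_X$. Fix $b$ such that $\cp_b$ is bounded on $X$, and put $V(x):=(1+|x|/(2^m\rho))^{-b}$.
Since $V\le\cp_b\chi_{Q_m}$, we have $\|V\|_X\ls h(2^m\rho)$. Choose $\psi\in\cs$ with $\psi(0)=1$ and with Fourier transform supported in $\{1\le|\xi|\le2\}$, and let
$$f:=\sum_{k=1}^m\psi\big(\cdot/(2^k\rho)\big).$$
The $k$th term is $1+O(|x|/(2^k\rho))$ on $Q_k$ and $O((2^k\rho/|x|)^b)$ outside $Q_k$. Summing two geometric series gives $|f-W_0|\ls V$.

The operator $\phi(\tau D)$ annihilates the $k$th term unless $1/2\le\tau/(2^k\rho)\le8$. In that range, the result is $O((1+|x|/(2^k\rho))^{-b})$. Hence
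$$[T(f)(x)]^2\ls\sum_{k=1}^m\big(1+|x|/(2^k\rho)\big)^{-2b}\ls W_0(x)+V(x)^2.$$
Since $f\in\cs$, the assumed characterization applies to $f$ and yields
$$\|W_0\|_X\ls\|M_Nf\|_X+\|V\|_X\ls\big\|W_0^{1/2}\big\|_X+h(2^m\rho).$$
We have $W_0^{1/2}\le\varepsilon W_0+\varepsilon^{-1}\chi_{Q_m}$ for every $\varepsilon>0$, and $\|W_0\|_X<\infty$. Taking $\varepsilon$ small gives
$m\,h(\rho)\le\|W_0\|_X\ls h(2^m\rho)$. As before, it follows that $h(A\rho)\gs A^{1/m}h(\rho)$ for a large fixed $m$.
Lemma \ref{lslice}(iii) now gives $\max\{p_+,q\}<\infty$.
\end{proof}

\section{Dual spaces of Orlicz-slice Hardy spaces}\label{s5}

In this section we use the case $r=1$ of Theorem \ref{slice} to answer the question in \cite[Remark 5.8(ii)]{zyyw}.
Let $X:=\sli$. For $u\in[1,\infty]$, the \emph{Campanato space} $\mathcal L^{q,u,d}_{\Phi,t}$ consists of those $g\in L^u_{\rm loc}$, modulo polynomials of degree at most $d$, for which
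$$\|g\|_{\mathcal L^{q,u,d}_{\Phi,t}}:=\sup_B\frac{|B|^{1-1/u}}{\|\chi_B\|_X}\inf_{\deg P\le d}\|g-P\|_{L^u(B)}<\infty,$$
where the supremum is over all balls.

\begin{corollary}
Let $\Phi$ have positive lower type $p_\Phi^-$ and upper type $p_\Phi^+$. Assume that $\max\{p_\Phi^+,q\}<1$ and $n+d+1>n/\min\{p_\Phi^-,q\}$.
Then the dual space of $\hsli$ is $\mathcal L^{q,\infty,d}_{\Phi,t}$, with equivalent norms. The pairing is $\int fg$ on finite sums $f$ of $(1,d)$-atoms.
\end{corollary}

\begin{proof}
By \cite[Theorem 5.7]{zyyw}, the dual space is $\mathcal L^{q,2,d}_{\Phi,t}$, with the pairing $\int fg$ on finite sums of $(2,d)$-atoms.
Clearly $\|g\|_{\mathcal L^{q,2,d}_{\Phi,t}}\le\|g\|_{\mathcal L^{q,\infty,d}_{\Phi,t}}$.

Conversely, let $\|g\|_{\mathcal L^{q,2,d}_{\Phi,t}}=1$, let $B$ be a ball, and let $a\in L^2(B)$ have vanishing moments up to order $d$.
Theorem \ref{slice} with $r=1$, together with \eqref{D}, gives
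$$\Big|\int ag\Big|\ls\|a\|_{H_X}\ls\frac{\|\chi_B\|_X}{|B|}\|a\|_{L^1}.$$
By the Hahn--Banach theorem, there is $g_B$ with $\|g_B\|_{L^\infty(B)}\ls\|\chi_B\|_X/|B|$ and $\int a(g-g_B)=0$ for all such $a$.
Hence $g-g_B$ is a polynomial of degree at most $d$ on $B$, and so $\|g\|_{\mathcal L^{q,\infty,d}_{\Phi,t}}\ls1$.
Finally, a $(1,d)$-atom on a cube $Q$ is a limit in $L^1$ of multiples of $(2,d)$-atoms on $Q$. By Theorem \ref{slice}, this limit also holds in $H_X$,
so the pairing extends as stated.
\end{proof}

\end{document}
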